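\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Lef}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[From unit type to Lefschetz type]{From unit type to Lefschetz type\\ through one characteristic class of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardara and Tabuada proved that if the noncommutative motive of a smooth projective variety of dimension $d$ is of unit type, then its Chow motive is of Lefschetz type once $(2d)!$ is inverted. We give a short proof, in which it is enough to invert $d!$. Their results on decomposability and on isomorphisms also receive short proofs, under weaker hypotheses.
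\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is an arbitrary field and $R$ is a commutative ring. A \emph{variety} is an irreducible smooth projective $k$-scheme. For an abelian group $A$ we put $A_R:=A\otimes_\bbZ R$.

\subsection*{Chow motives}
A variety $X$ has a Chow motive $M(X)_R$, whose morphisms to other motives are given by algebraic cycles with coefficients in $R$; see \cite{Manin}. The simplest Chow motives are the finite direct sums of non-negative tensor powers of the Lefschetz motive $\Lef$. They are said to be of \emph{Lefschetz type}.

\subsection*{Noncommutative motives}
The universal additive invariant of \cite{Tab}, evaluated on the dg category of perfect complexes on $X$, is the noncommutative motive $U(\mathrm{perf}_{\mathsf{dg}}(X))_R$. We shorten this to $U(X)_R$. The simplest noncommutative motives are the finite direct sums of copies of $\one:=U(\Spec k)_R$. They are said to be of \emph{unit type}.

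\subsection*{Motivating question}
Lefschetz type implies unit type \cite[\S4]{GO}. The converse holds over $\bbQ$ \cite{MT}. Over $\bbZ$ it holds in dimension $\leq 2$, and in dimension $3$ if $\mathrm{char}(k)\neq 2$ \cite{Gor}, but it fails for some anisotropic quadrics \cite[Prop.~2.3]{BT} and for some complex fourfolds \cite[Cor.~1.8]{LZZ}. The main theorem of Bernardara and Tabuada \cite[Thm.~2.1]{BT} says that the converse holds in dimension $d$ after inverting $(2d)!$.

Two methods are available for statements of this kind. The method of \cite{MT,BT} uses the Chern character and the Todd class to build a functor from $K_0$-motives to an orbit category of Chow motives, and then returns from the orbit category to Chow motives. With bounded denominators, compatibility with composition is a Riemann--Roch identity in Chow groups which may have torsion. Such integral Riemann--Roch theorems are the subject of \cite{Pap,Mat}.

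The second method, the shortest that we know of, is due to Galkin, Katzarkov, Mellit and Shinder \cite[Prop.~2.1]{GKMS}, following ideas of Orlov \cite{Orl}. Given a full exceptional collection, they decompose $[\cO_\Delta]$ into external products, apply the Chern character and the Grothendieck--Riemann--Roch formula, remove the Todd class, and conclude with dual bases. They work over $\bbQ$, and to use the same formula with bounded denominators one would again need to control it on torsion.

\smallbreak
{\it Question: Can the theorem of Bernardara and Tabuada be proved without a comparison functor, without Todd classes, and without integral Riemann--Roch?}
\smallbreak

It can. It suffices to look at the Chern character of $\cO_\Delta$ in codimension $d$ alone. The numerator of this component is an integral class supported on the diagonal. It therefore lies in the infinite cyclic group $\bbZ\cdot[\Delta]$, where there is no torsion to control.

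\section{Statements of results}

\begin{theorem}\label{thm:main}
Let $X$ be a variety of dimension $d$. Suppose that $\bbZ\subseteq R$, that $1/d!\in R$, and that finitely generated projective $R$-modules are free. If $U(X)_R\simeq\one^{\oplus m}$, then
$$M(X)_R\simeq \Lef^{\otimes l_1}\oplus\cdots\oplus\Lef^{\otimes l_m}$$
for some $l_1,\ldots,l_m\in\{0,\ldots,d\}$, which are unique up to order.
\end{theorem}

This contains the theorem of Bernardara and Tabuada in its full generality.

\begin{corollary}[{\cite[Thm.~2.1]{BT}}]\label{cor:BT}
Let $X$ be a variety of dimension $d$, let $\bbZ\subseteq R$, and suppose that finitely generated projective modules over $R':=R[1/(2d)!]$ are free. If $U(X)_R\simeq\one^{\oplus m}$, then $M(X)_{R'}\simeq\bigoplus_{i=1}^m\Lef^{\otimes l_i}$ with $0\leq l_i\leq d$.
\end{corollary}

Indeed, extension of coefficients gives $U(X)_{R'}\simeq\one^{\oplus m}$, and $R'$ contains $\bbZ[1/(2d)!]$ because localization is exact. So Theorem~\ref{thm:main} applies to $R'$.

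A full exceptional collection of length $m$ gives $U(X)_\bbZ\simeq \one^{\oplus m}$ by \cite[\S5]{MT}, so in that case $M(X)_{\bbZ[1/d!]}$ is of Lefschetz type; see also Remark~\ref{rem:Z}.

The proof of Theorem~\ref{thm:main} is in \S\ref{sec:main}. The decomposition of the diagonal and the dual basis argument come from \cite{GKMS}; for related arguments over a general ring see Totaro \cite[Thm.~4.1]{Tot}. Lemma~\ref{lem:key} is a form of a classical formula of Grothendieck (see \cite[Ex.~15.3.1]{Ful}), and we include its proof. Our contribution is the observation that this lemma can replace the whole comparison between the two categories of motives.

The next two theorems are not used in the proof of Theorem~\ref{thm:main}. They contain the other two main results of \cite{BT}, namely Theorems 2.6 and 2.10 there, in which the coefficient ring contains $\bbZ[1/(2d)!]$. An object is \emph{decomposable} if it has an idempotent endomorphism other than $0$ and $\id$. We write $M(X)_R(l):=M(X)_R\otimes\Lef^{\otimes l}$.

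\begin{theorem}\label{thm:dec}
Let $X$ be a variety of dimension $d$ and suppose that $1/d!\in R$. If $M(X)_R$ is decomposable, then so is $U(X)_R$.
\end{theorem}

\begin{theorem}\label{thm:iso}
Let $(X_i)$ and $(Y_j)$ be finite families of varieties and let $l_i,l'_j\in\bbZ$. For every $R$,
$$\bigoplus_i M(X_i)_R(l_i)\simeq\bigoplus_j M(Y_j)_R(l'_j)\quad\Longrightarrow\quad\bigoplus_i U(X_i)_R\simeq\bigoplus_j U(Y_j)_R\,.$$
\end{theorem}

Both are proved by lifting modulo a nilpotent ideal. This technique is not new. Vishik and Yagita \cite[\S2]{VY} use it to lift Chow motives to cobordism motives in characteristic zero; see also \cite{Nes}, and \cite[\S4]{GO} for motives of Lefschetz type.

\section{Preliminaries}
Only \S\ref{sub:corr} and \S\ref{sub:newton} are needed for Theorem~\ref{thm:main}.

\subsection{Correspondences}\label{sub:corr}
For varieties $X$ and $Y$, with $d=\dim X$, one has
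\begin{align*}
\Hom\big(M(X)_R(l),M(Y)_R(l')\big)&=CH^{d+l-l'}(X\times Y)_R\,,\\
\Hom\big(U(X)_R,U(Y)_R\big)&=K_0(X\times Y)_R\,.
\end{align*}
In both cases composition is $g\circ f=p_{13\ast}(p_{12}^\ast f\cdot p_{23}^\ast g)$. The identities are $[\Delta]$ and $[\cO_\Delta]$, where $\Delta\subset X\times X$ is the diagonal. For Chow motives this is the definition, and for noncommutative motives see \cite[\S4.4]{MT}. We use nothing else about dg categories.

In either theory we write $a\times b:=p_1^\ast a\cdot p_2^\ast b$. Classes $a,b\in K_0(X)_R$ can be read as morphisms $a\colon U(X)_R\to\one$ and $b\colon\one\to U(X)_R$, and then $b\circ a=a\times b$. Likewise, classes $f\in CH^{d-l}(X)_R$ and $e\in CH^l(X)_R$ are morphisms $f\colon M(X)_R\to\Lef^{\otimes l}$ and $e\colon\Lef^{\otimes l}\to M(X)_R$, with
\begin{equation}\label{eq:comp}
e\circ f=f\times e\,,\qquad f\circ e=\deg(f\cdot e)\in R\,.
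\end{equation}
There is no non-zero morphism between distinct powers of $\Lef$. Accordingly, $\deg$ is taken to be zero outside codimension $d$.

\subsection{Newton classes}\label{sub:newton}
Let $Y$ be an equidimensional smooth quasi-projective $k$-scheme. For a vector bundle $E$ on $Y$ with Chern roots $x_1,\ldots,x_r$, put $s_p(E):=x_1^p+\cdots+x_r^p\in CH^p(Y)$. Thus $s_0$ is the rank, and the other $s_p$ are integer polynomials in the Chern classes. By the splitting principle \cite[\S3.2]{Ful}, we get additive maps $s_p\colon K_0(Y)\to CH^p(Y)$ which commute with pull-backs. The roots of a tensor product are the sums $x_i+y_j$, so the binomial theorem gives
\begin{equation}\label{eq:binom}
s_p(a\cdot b)=\sum_{l=0}^p\binom{p}{l}s_{p-l}(a)\cdot s_l(b)\,.
\end{equation}
We extend $s_p$ by $R$-linearity, and put $\ch_p:=s_p/p!$ when $p!$ is invertible in $R$.

We use two textbook facts on the Chern character $\ch=\sum_p\ch_p$, both with \emph{rational} coefficients; see \cite[Ex.~15.2.16]{Ful}.
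\begin{itemize}
\item[(a)] If $Z\subset Y$ is an integral closed subscheme of codimension $c$, then $\ch_c[\cO_Z]=[Z]$ in $CH^c(Y)_\bbQ$.
\item[(b)] The map $\ch\colon K_0(Y)_\bbQ\to CH^\ast(Y)_\bbQ$ is an isomorphism.
\end{itemize}

\subsection{The filtration by codimension}\label{sub:filt}
Let $Y$ be equidimensional, smooth and projective. For $p\in\bbZ$, let $F^pK_0(Y)$ be the subgroup generated by the classes $[\cO_Z]$ with $Z$ integral of codimension $\geq p$. This filtration is multiplicative, and $[Z]\mapsto[\cO_Z]$ defines a homomorphism of graded rings $\varphi\colon CH^\ast(Y)\to\mathrm{gr}^\ast_FK_0(Y)$. For a projection $Y\times Y'\to Y$, pull-back preserves the filtration, push-forward lowers it by $\dim Y'$, and both commute with $\varphi$. See \cite[Exp.~0]{SGA6} and \cite[Ex.~15.1.5]{Ful}.

For varieties $X$ and $Y$, let $F^r(X,Y)\subseteq K_0(X\times Y)_R$ be the $R$-span of the image of $F^{\dim X+r}K_0(X\times Y)$. It is zero for $r>\dim Y$. Composition consists of pull-backs, a product and a push-forward. Hence, for a third variety $W$,
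\begin{equation}\label{eq:filt}
F^{r'}(Y,W)\circ F^r(X,Y)\subseteq F^{r+r'}(X,W)\,,
\end{equation}
and the $R$-linear maps
\begin{equation}\label{eq:phi}
\varphi\colon CH^{\dim X+r}(X\times Y)_R\too F^r(X,Y)/F^{r+1}(X,Y)
\end{equation}
respect composition and identities.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{lemma}\label{lem:key}
Let $Y$ be an equidimensional smooth projective $k$-scheme and $Z\subset Y$ an integral closed subscheme of codimension $c$. In the integral Chow ring of $Y$ one has $s_p[\cO_Z]=0$ for $p<c$, and $s_c[\cO_Z]=c!\,[Z]$.
\end{lemma}

\begin{proof}
The class $s_p[\cO_Z]$ restricts to zero on $Y\setminus Z$. By the localization sequence \cite[Prop.~1.8]{Ful}, it is represented by a cycle of codimension $p$ in $Y$ supported on $Z$. So it vanishes if $p<c$, and $s_c[\cO_Z]=N[Z]$ for some $N\in\bbZ$. By \S\ref{sub:newton}(a), the class $(N-c!)[Z]$ is torsion. Since $Z$ has positive degree in a projective embedding of $Y$, this forces $N=c!$.
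\end{proof}

\subsection*{Step 1: the diagonal in $K_0$}
Let $a_1,\ldots,a_m\in K_0(X)_R$ be the components of an isomorphism $U(X)_R\to\one^{\oplus m}$, and $b_1,\ldots,b_m$ those of its inverse. Composing the two, we get
\begin{equation}\label{eq:diagK}
[\cO_\Delta]=\sum_{i=1}^m a_i\times b_i\qquad\text{in }K_0(X\times X)_R\,.
\end{equation}

\subsection*{Step 2: the diagonal in the Chow group}
Apply $s_d$ to \eqref{eq:diagK} and divide by $d!$. Lemma~\ref{lem:key} computes the left side and \eqref{eq:binom} computes the right side:
\begin{equation}\label{eq:diagCH}
[\Delta]=\sum_{l=0}^d\sum_{i=1}^m\ch_{d-l}(a_i)\times\ch_l(b_i)\qquad\text{in }CH^d(X\times X)_R\,.
\end{equation}

\subsection*{Step 3: dual bases}
Compose \eqref{eq:diagCH} with a class $x\in CH^l(X)_R$, read as a morphism $\Lef^{\otimes l}\to M(X)_R$. By \eqref{eq:comp},
$$x=\sum_{i=1}^m\deg\big(\ch_{d-l}(a_i)\cdot x\big)\,\ch_l(b_i)\,.$$
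So the identity of $CH^l(X)_R$ factors through $R^m$. This module is therefore finitely generated and projective, hence free. Choose a basis $e_1,\ldots,e_n$ of $CH^\ast(X)_R$ with $e_j\in CH^{l_j}(X)_R$ and $0\leq l_j\leq d$. Expanding each $\ch_l(b_i)$ in this basis turns \eqref{eq:diagCH} into
$$[\Delta]=\sum_{j=1}^n f_j\times e_j\qquad\text{with }f_j\in CH^{d-l_j}(X)_R\,.$$
This says that the morphisms
$$f=(f_j)\colon M(X)_R\too\bigoplus_{j=1}^n\Lef^{\otimes l_j}\,,\qquad e=(e_j)\colon\bigoplus_{j=1}^n\Lef^{\otimes l_j}\too M(X)_R$$
satisfy $e\circ f=\id$. Composing with $e_i$ gives $e_i=\sum_j\deg(f_j\cdot e_i)\,e_j$. As the $e_j$ form a basis, $\deg(f_j\cdot e_i)=\delta_{ij}$, that is, $f\circ e=\id$. Thus $f$ is an isomorphism.

\subsection*{Step 4: the number of summands}
We have $K_0(X)_R=\Hom(\one,U(X)_R)\simeq R^m$ and $CH^\ast(X)_R\simeq R^n$. By \S\ref{sub:newton}(b), the modules $(R\otimes\bbQ)^m$ and $(R\otimes\bbQ)^n$ over $R\otimes\bbQ$ are isomorphic. This commutative ring is non-zero because $\bbZ\subseteq R$, so $n=m$. Finally, in any decomposition of $M(X)_R$ into powers of $\Lef$, the number of copies of $\Lef^{\otimes l}$ is the rank of $\Hom(\Lef^{\otimes l},M(X)_R)$. This gives uniqueness. \qed

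\begin{remark}\label{rem:Z}
If $U(X)_\bbZ$ is of unit type and $d\geq1$, it suffices to invert $(d-1)!$. As in Lemma~\ref{lem:key}, $c_p[\cO_\Delta]=0$ for $0<p<d$ and $c_d[\cO_\Delta]\in\bbZ\cdot[\Delta]$. Newton's identity becomes $s_d[\cO_\Delta]=(-1)^{d-1}d\,c_d[\cO_\Delta]$, so $c_d[\cO_\Delta]=\pm(d-1)!\,[\Delta]$. By \eqref{eq:diagK}, $[\cO_\Delta]$ is an integer combination of vector bundles $p_1^\ast E\otimes p_2^\ast E'$, so its Chern classes are integer polynomials in classes pulled back from the two factors. Hence $(d-1)!\,[\Delta]$ is a finite sum of external products, and Steps 3 and 4 apply to this sum over $\bbZ[1/(d-1)!]$. For surfaces nothing is inverted, and we recover the results of Vial \cite[Thm.~2.7]{Via} and Gorchinskiy \cite[Thm.~2.1(i)]{Gor}.
\end{remark}

\section{Proof of Theorem~\ref{thm:dec}}
Write $F^r:=F^r(X,X)$. By \eqref{eq:filt}, $F^0$ is a unital subring of $\End(U(X)_R)$ and $F^1$ is a nilpotent ideal of $F^0$. By Lemma~\ref{lem:key}, the map $s_d\colon K_0(X\times X)_R\to CH^d(X\times X)_R$ vanishes on $F^1$ and satisfies $s_d\circ\varphi=d!\cdot\id$. Since $d!$ is invertible, the ring homomorphism
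$$\varphi\colon\End(M(X)_R)\too F^0/F^1$$
is injective. So if $M(X)_R$ is decomposable, $F^0/F^1$ has an idempotent other than $0$ and $1$. Idempotents lift modulo nilpotent ideals, and a lift to $F^0$ is an idempotent endomorphism of $U(X)_R$ other than $0$ and $\id$. \qed

\section{Proof of Theorem~\ref{thm:iso}}
Let $f=(f_{ji})$ be an isomorphism from the first Chow motive to the second, with inverse $g=(g_{ij})$. Choose representatives
$$\tilde f_{ji}\in F^{l_i-l'_j}(X_i,Y_j)\,,\qquad\tilde g_{ij}\in F^{l'_j-l_i}(Y_j,X_i)$$
of $\varphi(f_{ji})$ and $\varphi(g_{ij})$. They define a morphism $\tilde f\colon\bigoplus_iU(X_i)_R\to\bigoplus_jU(Y_j)_R$ and a morphism $\tilde g$ in the opposite direction.

Put $\nu:=\id-\tilde g\circ\tilde f$. Since $g\circ f=\id$ and \eqref{eq:phi} respects composition and identities, the component of $\nu$ from $X_i$ to $X_h$ lies in $F^{l_i-l_h+1}(X_i,X_h)$. By \eqref{eq:filt}, the same component of $\nu^N$ lies in $F^{l_i-l_h+N}(X_i,X_h)$, which is zero for large $N$. Hence $\nu$ is nilpotent and $\tilde g\circ\tilde f$ is invertible. By symmetry $\tilde f\circ\tilde g$ is invertible too, so $\tilde f$ is an isomorphism. \qed

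\end{document}
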